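\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\ee{\mathbf{e}}
\def\one{\mathbf{1}}
\def\cone{\operatorname{cone}}
\def\Count{\textsc{Count}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[A dichotomy for counting lattice points]{A dichotomy for counting lattice points of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h(y)$ be the number of solutions $x\in\N^n$ of $Ax=y$, where $A$ and $y$ are written in binary and neither dimension of $A$ is fixed. For every minor-closed class of matroids and every bound $\Delta\leq\infty$ on the maximal subdeterminants, we determine the complexity of computing $h(y)$ when the column matroid of $A$ lies in the class. For finite $\Delta$ there are exactly two obstructions. The problem is solvable in polynomial time if the class omits one of the graphs $K_{2,t}$ and one of the crossed ladders, and it is \#P-hard otherwise. The tractable classes are those in which the columns span polynomially many hyperplanes, and they include polytopes with exponentially many vertices. The same dichotomy holds for volumes. For $\Delta=\infty$, every class not already covered by Barvinok's theorem is \#P-hard.\\
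{\bf Keywords:} Lattice polytopes; vector partition functions; matroid minors; counting complexity.
\end{abstract}

\maketitle

\section{Introduction}
Let $A\in\Z^{m\times n}$ have rank $m$. For $y\in\Z^m$ put
\begin{equation}\label{def-h}
\Omega(y):=\{x\in\R^n\mid Ax=y,\ x\geq0\},\qquad h(y):=|\Omega(y)\cap\Z^n|.
\end{equation}
We assume that $A$ is \emph{pointed}, meaning $\Omega(0)=\{0\}$, so that $h(y)$ is finite. Write $\Delta(A)$ for the largest absolute value of an $m\times m$ subdeterminant of $A$.

There are several exact formulas for $h$. Brion and Vergne \cite{BV} express $h(y)$ as a sum over feasible bases $\sigma$ of $A$. Lasserre and Zeron \cite{LZ} make each summand explicit, at the price of $|\det A_\sigma|^{n-m}$ elementary terms. Much work has gone into the cost of one summand. Barvinok's algorithm \cite{Bar} makes it polynomial when the dimension $n-m$ is fixed. In variable dimension, a series of papers on matrices with small $\Delta(A)$, among them \cite{GZ}, has led to the algorithm of Kasyanov, Gribanov and Malyshev \cite{KGM}, whose cost per vertex is linear in $\Delta(A)$.

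These algorithms visit every vertex of $\Omega(y)$, and the number of vertices can be exponential even when $\Delta(A)=1$. Residue and algebraic methods are effective for many unimodular systems \cite{BDV,DS}. They cannot be expected to run in polynomial time on all of them, because Dyer, Kannan and Mount \cite{DKM} showed that counting contingency tables with two rows is \#P-hard. Dynamic programming over a branch decomposition, introduced into integer programming by Cunningham and Geelen \cite{CG}, avoids the vertices, but its cost grows with the magnitude of $y$. This leaves a basic question: for which matrices can $h(y)$ be computed in polynomial time?
\vspace{0.2cm}

\noindent
{\bf Contribution:} We answer this question for all classes of matrices defined by a bound $\Delta(A)\leq\Delta$ and a minor-closed class $\M$ of column matroids. In terms of $\Omega(y)$, taking a minor means setting some variables to zero and dropping the sign constraints of some others.

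Let $L_t$ be the \emph{crossed ladder}: the graph with vertices $a_i,b_i$, $0\leq i\leq t$, which has all four edges between $\{a_{i-1},b_{i-1}\}$ and $\{a_i,b_i\}$ for each $i\geq1$. We prove the following.
\begin{itemize}
\item Let $\Delta$ be finite. If $\M$ omits the matroid of some $K_{2,t}$ and that of some $L_t$, then $h(y)$ can be computed in polynomial time. Otherwise the problem is \#P-hard, already for $\Delta=1$ (Theorem \ref{main}). The same holds for the volume of $\Omega(y)$ (Corollary \ref{volume}).
\item Let $\Delta=\infty$. The problem is \#P-hard unless the connected members of $\M$ have bounded corank. In that case $\Omega(y)$ is a product of polytopes of bounded dimension, and Barvinok's algorithm applies (Theorem \ref{unbounded}).
\end{itemize}
For instance, integer flows with arbitrary supplies and demands can be counted in polynomial time on acyclic networks with no $K_{2,4}$ minor, while the problem is \#P-hard on those with no $K_{2,5}$ minor (Corollary \ref{flows}).

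For finite $\Delta$, the complexity is governed by the number $W(A)$ of \emph{walls}, the hyperplanes spanned by columns of $A$. Section \ref{sec-alg} gives an algorithm which, for any fixed branch-width, is polynomial in $W(A)$, $\Delta$ and the input size. It uses the formula of \cite{LZ} only to know the shape of $h$ between walls, and never evaluates the sum over bases. Section \ref{sec-walls} shows that $W(A)$ is polynomial once the two obstructions are excluded.

The closest earlier result to Section \ref{sec-walls} is due to Ding \cite{Ding}, who characterized the minor-closed classes of graphs with polynomially many circuits. This is the question about walls for cographic matroids. Our argument works for all matroids over a finite field. Its first step is in the spirit of growth dichotomies for tree automata; see \cite{GLN}.

The degree of the polynomial in Theorem \ref{main} depends on $\M$ and $\Delta$, and we do not optimize it. Also, a matroid does not record the signs of the columns, so a hard class may have easy subfamilies with prescribed signs or special $y$.

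\section{Walls and minors}
\subsection{Notation and definitions}
We follow Oxley \cite{Oxley} for matroids. The next two definitions make sense for a matrix $A$ of rank $m$ with $m$ rows over any field. Let $E:=\{1,\ldots,n\}$, and let $M(A)$ be the matroid of the columns $A_e$, $e\in E$. For $X\subset E$, let $A_X$ be the corresponding submatrix, $\spn X$ the span of its columns, and $r(X):=\dim\spn X$. Put
\[
U_X:=\spn X\cap\spn{E\setminus X},\qquad\lambda(X):=\dim U_X.
\]
Recall that $\lambda(X)=\lambda(E\setminus X)$ and $\lambda(X\cup Y)\leq\lambda(X)+\lambda(Y)$.

\begin{definition}
A \emph{wall} of $X$ is a hyperplane of $\spn X$ spanned by columns of $A_X$. The number of walls of $E$ is denoted by $W(A)$.
\end{definition}

The number $W(A)$ depends only on $M(A)$. Each $X$ has at most $W(A)$ walls: adding a fixed set of columns that is a basis modulo $\spn X$ turns distinct walls of $X$ into distinct walls of $E$.

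\begin{definition}
A \emph{decomposition} is a rooted binary tree of nonempty subsets of $E$ in which the root is $E$, the leaves are the singletons, and each inner node is the disjoint union of its two children. Its \emph{width} is the largest value of $\lambda$ at a node. The \emph{branch-width} of $A$ is the least width of a decomposition. (The usual convention adds one.)
\end{definition}

\begin{definition}
Let $\M$ be a class of matroids representable over $\Q$, closed under minors and isomorphism, and let $1\leq\Delta\leq\infty$. The problem $\Count(\M,\Delta)$ is to compute $h(y)$, given $y\in\Z^m$ and a pointed matrix $A$ of rank $m$ with $M(A)\in\M$ and $\Delta(A)\leq\Delta$. All numbers are written in binary.
\end{definition}

Hardness refers to polynomial-time Turing reductions. Our reductions start from the \emph{subset sum count}: given distinct positive integers $c_1,\ldots,c_t$ and $b\in\N$, count the sets $I$ with $c(I):=\sum_{i\in I}c_i=b$. This is \#P-hard. Indeed, counting perfect matchings \cite{Val} reduces to it by giving the edge $ij$ the weight $N^i+N^j$, where $N$ exceeds the number of edges.

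We use four known results.
\begin{itemize}
\item[(F1)] In fixed dimension, the sum of a rational polynomial over the lattice points of a rational polytope can be computed in time polynomial in the input size and the degree \cite{Bar,DHKW}.
\item[(F2)] The walls of a rational matrix can be listed in time polynomial in its size and their number \cite{Sey}.
\item[(F3)] For fixed $k$, a decomposition of width $O(k)$ of a rational matrix of branch-width at most $k$ can be found in polynomial time \cite{OS}.
\item[(F4)] For each finite field $\F$ and planar graph $G$, the $\F$-representable matroids with no $M(G)$ minor have bounded branch-width \cite{GGW}.
\end{itemize}

\subsection{Three matroids}
For a matrix $\Phi$ over a field, put
\[
\widehat\Phi:=\begin{pmatrix}1\ \cdots\ 1&0\\ \Phi&I\end{pmatrix}.
\]
Removing a row or a column of $\Phi$ replaces $M(\widehat\Phi)$ by a minor. Applying a map $x\mapsto cx+d$ with $c\neq0$ to all entries in one row of $\Phi$ does not change $M(\widehat\Phi)$. Let $\Psi_\gamma$ be a square matrix with $1$ above the diagonal, $\gamma$ on it and $0$ below it. Let $tU_{2,4}$ be the direct sum of $t$ copies of the four-point line $U_{2,4}$.

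\begin{lemma}\label{patterns}
Over any field the following hold.
\begin{itemize}
\item[(a)] If $\Phi=I_t$, then $M(\widehat\Phi)\cong M(K_{2,t})$.
\item[(b)] If $\Phi=\left(\begin{smallmatrix}\Psi_1&\Psi_0\\ \Psi_0&\Psi_1\end{smallmatrix}\right)$ with blocks of order $t$, then $M(\widehat\Phi)\cong M(L_t)$.
\item[(c)] If $\Phi=\Psi_\gamma$ has order $4t$ and $\gamma\neq0,1$, then $M(\widehat\Phi)$ has a $tU_{2,4}$ minor.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ee_0$ be the unit vector of the top row. Represent an edge of a graph by the difference of its ends.

(a) If $a,b$ are joined to $v_1,\ldots,v_t$, take $\ee_0=a-b$ and $\ee_i=v_i-a$. Then $v_i-b=\ee_0+\ee_i$.

(b) Take $\ee_0=b_0-a_0$, $\ee_i=a_{i-1}-a_i$ and $\ee_i'=b_i-b_{i-1}$. The remaining edges are
\[
b_{j-1}-a_j=\ee_0+\sum_{i\leq j}\ee_i+\sum_{i<j}\ee_i',\qquad
b_j-a_{j-1}=\ee_0+\sum_{i<j}\ee_i+\sum_{i\leq j}\ee_i'.
\]

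(c) In the basis $v_j:=\ee_0+\cdots+\ee_j$, the columns are $\ee_j=v_j-v_{j-1}$ and $p_j=(1-\gamma)v_{j-1}+\gamma v_j$. For $j=2,6,\ldots,4t-2$, the six columns with indices $j-1,j,j+1$ lie in the span of $v_{j-2},\ldots,v_{j+1}$, and these $t$ spans are independent. After contracting $\ee_{j-1}$ and $\ee_{j+1}$, the columns $p_{j-1},p_j,p_{j+1},\ee_j$ become four pairwise independent vectors in a plane.
\end{proof}

\subsection{The counting function between walls}
Let $A$ again be a pointed integer matrix. For nonempty $X\subset E$, put $\Lambda_X:=\spn X\cap\Z^m$ and
\[
h_X(u):=|\{x\in\N^X\mid A_Xx=u\}|,\qquad u\in\Lambda_X.
\]
Choose an integral linear form defining each wall of $X$. A \emph{cell} of $X$ is a nonempty subset of $\spn X$ obtained by prescribing the sign ($-$, $0$ or $+$) of each of these forms. The facets of $\cone(A_X)$ lie in walls, so each cell is contained in this cone or disjoint from it. The next statement is a form of the classical piecewise quasi-polynomiality of $h$ \cite{Stu,BV}.

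\begin{proposition}\label{local}
Let $\Delta(A)\leq\Delta$, and let $C\subset\cone(A_X)$ be a cell of $X$. On $C\cap\Lambda_X$ we have $h_X=\sum_{\mu=1}^\Delta g_\mu$, where $g_\mu$ agrees on each coset of $\mu\Lambda_X$ with a rational polynomial of degree at most $n$.
\end{proposition}

\begin{proof}
Let $B$ be the matrix $A_X$ written in a basis of $\Lambda_X$. A basis $\sigma$ of $X$ extends to a basis $\tau$ of $E$, and $\Lambda_X/A_\sigma\Z^\sigma$ embeds in $\Z^m/A_\tau\Z^\tau$. Hence $\mu_\sigma:=|\det B_\sigma|\leq\Delta$.

The cell $C$ lies in the closure of a full-dimensional cell inside $\cone(A_X)$, and hence in the closure of a chamber. By \cite[Theorem 2]{LZ} there is therefore a set $\mathcal B$ of bases of $X$ such that, for all $u\in C\cap\Lambda_X$,
\begin{equation}\label{LZ}
\sum_{x\in\N^X,\ Bx=u}e^{\varepsilon c\cdot x}
=\sum_{\sigma\in\mathcal B}e^{\varepsilon c_\sigma\cdot B_\sigma^{-1}u}\,
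\frac{\sum_v e^{\varepsilon\bar c\cdot v}}{\prod_{j\in X\setminus\sigma}(1-e^{\varepsilon\mu_\sigma\bar c_j})}.
\end{equation}
Here $c\in\Q^X$ is generic, $\bar c_j:=c_j-c_\sigma\cdot B_\sigma^{-1}B_j$, and $v$ runs over the vectors in $\{0,\ldots,\mu_\sigma-1\}^{X\setminus\sigma}$ with $u-B_{X\setminus\sigma}v\in B_\sigma\Z^\sigma$. The fraction in (\ref{LZ}) depends on $u$ only modulo $\mu_\sigma\Lambda_X$, and has a pole of order at most $n$ at $\varepsilon=0$. Take constant terms in $\varepsilon$ and group the bases by the value of $\mu_\sigma$.
\end{proof}

\section{Computing $h(y)$: Summation along a tree}\label{sec-alg}

Fix $y$, and find by linear programming a vector $\omega\in\Z^m$ with $\omega\cdot A_e\geq1$ for all $e$. It exists because $A$ is pointed. For a node $X$ of a decomposition, define
\begin{align*}
\Gamma_X&:=\{u\in\Lambda_X\mid y-u\in\spn{E\setminus X}\},\\
D_X&:=\{u\in\Gamma_X\cap\cone(A_X)\mid\omega\cdot u\leq\omega\cdot y\}.
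\end{align*}
The set $D_X$ is finite, but it may have exponentially many points. If $X$ has children $X'$ and $X''$, then
\begin{equation}\label{conv}
h_X(u)=\sum_{\substack{u'\in D_{X'},\ u''\in D_{X''}\\ u'+u''=u}}h_{X'}(u')\,h_{X''}(u''),\qquad u\in D_X.
\end{equation}
Indeed, let $A_Xx=u$ with $x\in\N^X$, and put $u':=A_{X'}x_{X'}$ and $u'':=A_{X''}x_{X''}$. Then $\omega\cdot u'\leq\omega\cdot u$ and $y-u'=(y-u)+u''\in\spn{E\setminus X'}$. So $u'\in D_{X'}$, and likewise $u''\in D_{X''}$.

If $\Gamma_X$ is nonempty, it is an affine lattice of rank $\lambda(X)$. The Hermite normal form gives integral affine coordinates $s=s(u)\in\Z^{\lambda(X)}$ on it in polynomial time. A \emph{test function} at $X$ is a function on $D_X$ of the form
\begin{equation}\label{test}
f(u)=\one[u\in C]\;\one[s\equiv\rho\ (\mathrm{mod}\ \mu)]\;s^\kappa.
\end{equation}
Here $C\subset\cone(A_X)$ is a cell that meets the affine hull of $\Gamma_X$, $1\leq\mu\leq\Delta$, $\rho\in\{0,\ldots,\mu-1\}^{\lambda(X)}$, and $s^\kappa$ is a monomial of degree at most $n$. Extend $f$ by zero outside $D_X$. Proposition \ref{local} shows that
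\begin{equation}\label{repr}
h_X=\sum_f\xi_f\,f\quad\hbox{on }D_X
\end{equation}
for some rational coefficients $\xi_f$. We find such coefficients from the quantities
\[
G_{fg}:=\sum_{u\in D_X}f(u)g(u),\qquad \eta_f:=\sum_{u\in D_X}f(u)h_X(u).
\]

\vspace{6pt}\noindent
{\bf Input:} $A$, $y$, an integer $\Delta\geq\Delta(A)$, and a decomposition.\\
{\bf Output:} $h(y)$.\\
For each node $X$, from the leaves to the root:

$\bullet$ List the test functions at $X$ and compute the matrix $G$.

$\bullet$ Compute $\eta$. At a leaf $\{e\}$ use $\eta_f=\sum_{x\in\N}f(xA_e)$. At an inner node use
\begin{equation}\label{moment}
\eta_f=\sum_{u'\in D_{X'}}\ \sum_{u''\in D_{X''}}f(u'+u'')\,h_{X'}(u')\,h_{X''}(u''),
\end{equation}
with $h_{X'}$ and $h_{X''}$ in the form (\ref{repr}).

$\bullet$ Store a solution $\xi$ of $G\xi=\eta$.

\noindent
Return $0$ if $y\notin\cone(A)$. Otherwise evaluate (\ref{repr}) for $X=E$ at $y$.

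\begin{theorem}\label{algorithm}
Fix $k$. For pointed matrices $A$ of branch-width at most $k$, and a given integer $\Delta\geq\Delta(A)$, the number $h(y)$ can be computed in time polynomial in $W(A)$, $\Delta$ and the binary size of $(A,y)$.
\end{theorem}

\begin{proof}
By (F3), after enlarging $k$, we may assume that a decomposition of width at most $k$ is given.

\emph{Correctness.} Formula (\ref{moment}) follows from (\ref{conv}). A coefficient vector $\xi^*$ satisfying (\ref{repr}) solves $G\xi^*=\eta$. If $\xi$ is any other solution, then
\[
\sum_{u\in D_X}\Big(\sum_f(\xi_f-\xi_f^*)f(u)\Big)^2=(\xi-\xi^*)\cdot G(\xi-\xi^*)=0.
\]
So $\xi$ satisfies (\ref{repr}) too. At the root, $D_E=\{y\}$ whenever $y\in\cone(A)$.

\emph{The test functions.} List the walls of $X$ by (F2). They cut an affine space of dimension at most $k$ into at most $(2W(A)+1)^k$ cells. These cells are found by inserting one wall at a time and solving linear programs. One more linear program per cell decides whether it lies in $\cone(A_X)$. Hence there are at most $(2W(A)+1)^k\Delta^{k+1}(n+1)^k$ test functions, and they are listed in polynomial time.

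\emph{The sums.} In (\ref{test}), write $s=\rho+\mu z$, and replace each strict inequality $\ell(u)>0$ of $C$ by $\ell(u)\geq1$. The two indicators and the condition $u\in D_X$ then say that $z$ is a lattice point of an explicit polytope in $\R^{\lambda(X)}$. Thus (\ref{moment}) expands into polynomially many sums, one for each pair of test functions at the children. Each is the sum of a polynomial of degree at most $3n$ over the lattice points $(z,z',z'')$ of a polytope in at most $3k$ variables, with $u=u'+u''$ among its equations. By (F1) it is computed in polynomial time. The entries of $G$, and $\eta$ at a leaf, are sums of the same kind.

\emph{The size of the numbers.} Every $u\in D_X$ equals $A_Xx$ for a real vector $x\geq0$ with $\sum_ex_e\leq\omega\cdot y$. Also $h_X(u)\leq(1+\omega\cdot y)^n$. So the entries of $G$ and $\eta$ are integers of polynomial length, with a bound that does not depend on the coefficients stored at the children. Gaussian elimination gives a solution $\xi$ of polynomial length. Therefore lengths do not accumulate along the $2n-1$ nodes of the tree.
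\end{proof}

\section{Counting the walls}\label{sec-walls}

Until Corollary \ref{walls-delta}, $A$ is a matrix of rank $m$ with $m$ rows and $n\geq2$ columns over a finite field $\F_q$. For a linear form $\nu$ on $\F_q^m$, put $Z(\nu):=\{e\mid\nu(A_e)=0\}$. Call $\nu$ a \emph{normal} if $r(Z(\nu))=m-1$. Every wall is the kernel of a normal.

\begin{definition}
A \emph{switch} of a normal $\nu$ on a set $X\subset E$ is a normal $\tilde\nu\neq\nu$ that agrees with $\nu$ on $\spn{E\setminus X}$ and satisfies
\[
\spn{Z(\tilde\nu)\cap X}\cap U_X=\spn{Z(\nu)\cap X}\cap U_X.
\]
\end{definition}

The last condition is used through the identity
\begin{equation}\label{rank}
r(S\cup Y)=r(S)+r(Y)-\dim\big(\spn S\cap(\spn Y\cap U_X)\big),
\end{equation}
which holds for all $Y\subset X$ and $S\subset E\setminus X$.

\subsection{Many walls give many switches}
We first balance the tree, by a standard argument; compare \cite{Bod}.

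\begin{lemma}\label{balance}
If $A$ has branch-width at most $k$, then it has a decomposition of width at most $3k$ and depth $O(\log n)$.
\end{lemma}

\begin{proof}
Take a decomposition of width at most $k$. Its tree has maximum degree at most three. For a subtree $S$, let $X(S)$ be the set of elements whose leaves lie in $S$. If $j$ edges leave $S$, then $E\setminus X(S)$ is a union of $j$ sets with $\lambda\leq k$. So $\lambda(X(S))\leq jk$.

Split the whole tree recursively. Given a subtree with at least two nodes and at most two leaving edges, remove an edge so that each part has at most $3/4$ of the nodes. If a part has three leaving edges, let $v$ be the node where the paths joining them meet. Remove the edges of this part at $v$ one at a time. Each removal detaches a subtree with two leaving edges and keeps one with three, until only $v$ remains.

So after at most four levels of splitting, each part is a single node, or has at most two leaving edges and at most $3/4$ of the nodes. The sets $X(S)$ met in this process form the required decomposition, once empty sets and repetitions are discarded.
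\end{proof}

\begin{proposition}\label{few}
For all $q,k,T$ there is a constant $c$ with the following property. Suppose that $A$ has branch-width at most $k$, and that no normal has switches on $T$ pairwise disjoint sets $X$ with $\lambda(X)\leq3k$. Then $W(A)\leq n^c$.
\end{proposition}

\begin{proof}
Use the decomposition of Lemma \ref{balance}, of depth $d=O(\log n)$. The \emph{trace} of a normal $\nu$ at a node $X$ is its restriction to $\spn X$. The trace determines the \emph{type}
\[
\big(\ \nu|_{U_X},\quad\spn{Z(\nu)\cap X}\cap U_X,\quad r(X)-r(Z(\nu)\cap X)\ \big).
\]
The last entry is at most $\lambda(X)+1$, because $m-1\leq r(Z(\nu)\cap X)+r(E\setminus X)$. So the number of types at a node is bounded in terms of $q$ and $k$. Call a type \emph{ambiguous} at $X$ if it belongs to two different traces of normals.

If the type of $\nu$ at $X$ is ambiguous, then $\nu$ has a switch on $X$. To see this, let $\nu'$ be a normal with the same type and a different trace. Since $\nu'=\nu$ on $U_X$, there is a form $\tilde\nu$ equal to $\nu'$ on $\spn X$ and to $\nu$ on $\spn{E\setminus X}$. By (\ref{rank}) with $S=Z(\nu)\setminus X$, we have $r(Z(\tilde\nu))=r(Z(\nu))=m-1$. So $\tilde\nu$ is a switch.

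Now encode $\nu$ by a depth-first search from the root. At each visited node, write down the type of $\nu$. If it is not ambiguous, it determines the trace, and we do not descend. If it is ambiguous, visit both children, or, at a leaf $\{e\}$, write down $\nu(A_e)$. The resulting word determines $\nu$.

The visited nodes with ambiguous type form a rooted subtree, possibly empty. Its leaves are pairwise disjoint sets on which $\nu$ has switches, so there are fewer than $T$ of them. Hence at most $2T(d+1)$ nodes are visited. The word thus has length $O(\log n)$ over a bounded alphabet, and there are at most $n^c$ normals.
\end{proof}

\subsection{Many switches give an obstruction}

\begin{proposition}\label{extract}
For all $q,k$ and $t\geq1$ there is a number $T$ with the following property. If a normal $\nu$ has switches $\nu_1,\ldots,\nu_T$ on pairwise disjoint sets $X_1,\ldots,X_T$ with $\lambda(X_i)\leq k$, then $M(A)$ has one of $M(K_{2,t})$, $M(L_t)$, $tU_{2,4}$ as a minor.
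\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} Put $Z:=Z(\nu)$ and $Z_i:=Z(\nu_i)$. Choose $p_0\notin Z$, and discard the index $i$ with $p_0\in X_i$ if there is one. Choose a basis $B^*$ of $Z^*:=Z\cap\bigcap_iZ_i$, and extend it to a basis $B$ of $Z$. Then $B\cup\{p_0\}$ is a basis of $E$. Put
\[
F_i:=B\setminus Z_i,\qquad P_i:=Z_i\setminus Z.
\]
Both sets lie in $X_i$. The set $F_i$ is nonempty, since otherwise $\nu_i$ and $\nu$ would agree on $B\cup\{p_0\}$.

Rescale the columns so that $\nu(A_p)=1$ for $p\notin Z$ and $\nu_i(A_e)=1$ for $e\in F_i$. The coordinate forms of the basis $B\cup\{p_0\}$ are then $\nu$ and certain forms $\phi_e$, $e\in B$. Moreover $\nu_i=\nu+\sum_{e\in F_i}\phi_e$. Let
\[
\Phi_{ep}:=\phi_e(A_p),\qquad e\in\textstyle\bigcup_iF_i,\quad p\in\bigcup_iP_i.
\]
Then $M(\widehat\Phi)$ is a minor of $M(A)$. For $p\in P_j$ we have
\begin{equation}\label{sums}
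\sum_{e\in F_i}\Phi_{ep}=\begin{cases}-1&\hbox{if }i=j,\\ 0&\hbox{if }i\neq j.\end{cases}
\end{equation}

We claim that
\begin{equation}\label{fullrank}
\hbox{the block $\Phi[F_i,P_i]$ has rank $|F_i|$.}
\end{equation}
Apply (\ref{rank}) with $X=X_i$ to $Y=Z\cap X_i$ and to $Y=Z_i\cap X_i$. The choice $S=Z\setminus X_i$ shows that these two sets have the same rank. The choice $S=B\setminus X_i$ then shows that $(B\setminus X_i)\cup(Z_i\cap X_i)$ has rank $m-1$. Now $Z_i\cap X_i\subset Z^*\cup P_i$, because the other switches agree with $\nu$ on $X_i$. Also $B^*\subset B\setminus F_i$. Hence $(B\setminus F_i)\cup P_i$ spans $\ker\nu_i$. The map $(\phi_e)_{e\in F_i}$ sends $\ker\nu_i$ onto $\F_q^{F_i}$ and vanishes on $B\setminus F_i$. This proves (\ref{fullrank}).

\emph{Step 2: making the blocks alike.} For $p\notin X_i$, the part of the basis expansion of $A_p$ that uses $B\cap X_i$ lies in $U_{X_i}$. For $p\in X_i$, the complementary part lies in $U_{X_i}$. So the rows $F_i$ have rank at most $k$ outside the columns $P_i$, and the columns $P_i$ have rank at most $k$ outside the rows $F_i$. We can therefore label the rows and columns of each block by $1,\ldots,q^k$ so that, for fixed $i\neq j$, an entry of $\Phi[F_i,P_j]$ depends only on the labels of its row and column.

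For $e,e'\in F_i$ and $p,p'\in P_i$, not necessarily distinct, record their four labels and the four entries $\Phi_{ep},\Phi_{ep'},\Phi_{e'p},\Phi_{e'p'}$. Call the set of all these records the \emph{profile} of block $i$. The number of possible profiles is bounded in terms of $q$ and $k$. So if $T$ is large, the pigeonhole principle and Ramsey's theorem give $4t$ blocks, renumbered $1,\ldots,4t$, that have the same profile and satisfy
\[
\Phi_{ep}=\begin{cases}\alpha(e,p)&\hbox{if }i<j,\\ \beta(e,p)&\hbox{if }i>j,\end{cases}
\qquad e\in F_i,\ p\in P_j,
\]
where $\alpha$ and $\beta$ depend only on the labels of $e$ and $p$.

From now on, $e,e'$ denote elements of $F_2$ and $p,p'$ elements of $P_2$. Any four such elements have \emph{copies} $e_i,e_i',p_i,p_i'$ with the same record in each block $i$. Applying (\ref{sums}) to $p_1$, $p$ and $p_3$ gives
\begin{equation}\label{sums2}
\sum_{e\in F_2}\alpha(e,p)=\sum_{e\in F_2}\beta(e,p)=0,\qquad\sum_{e\in F_2}\Phi_{ep}=-1.
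\end{equation}

\emph{Step 3: excluding the three minors.} Suppose that none of them occurs. Define
\[
S(p):=\{e\mid\alpha(e,p)\neq\beta(e,p)\},\qquad N(p):=\{e\mid\Phi_{ep}\neq\beta(e,p)\}.
\]

(i) \emph{Each $\Phi_{ep}$ equals $\alpha(e,p)$ or $\beta(e,p)$.} The matrix $(\Phi_{e_ip_j})$ has $\alpha(e,p)$ above the diagonal, $\Phi_{ep}$ on it and $\beta(e,p)$ below it. If (i) fails, an affine change of its entries turns it into the identity matrix when $\alpha(e,p)=\beta(e,p)$, and into $\Psi_\gamma$ with $\gamma\neq0,1$ otherwise. Lemma \ref{patterns}(a),(c) excludes both cases.

It follows that $N(p)\subset S(p)$. If $N(p)$ were empty, the column $(\Phi_{ep})_{e\in F_2}$ would be $\beta(\cdot,p)$. If $N(p)=S(p)$, it would be $\alpha(\cdot,p)$. So (\ref{sums2}) gives
\begin{equation}\label{proper}
\emptyset\neq N(p)\subsetneq S(p).
\end{equation}

(ii) \emph{If $S(p)$ meets $S(p')$, then $\alpha(\cdot,p)=\alpha(\cdot,p')$ and $\beta(\cdot,p)=\beta(\cdot,p')$.} Let $e\in S(p)\cap S(p')$. Put $\theta:=\alpha(e,p)-\beta(e,p)$ and $\theta':=\alpha(e,p')-\beta(e,p')$; both are nonzero. Suppose that $\alpha(e',p)\neq\alpha(e',p')$ or $\beta(e',p)\neq\beta(e',p')$ for some $e'$. Let $g:=e_1'$ in the first case and $g:=e_{4t}'$ in the second. Keep only the rows $g,e_3,e_5,\ldots,e_{2t-1}$ of $\Phi$. For $1\leq j\leq t$, let $v_j$ and $v_j'$ be the columns of the resulting matrix $\widehat\Phi$ indexed by $p_{2j}$ and $p_{2j}'$. Then
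\[
v_j=v_1+\theta\sum_{i=1}^{j-1}\ee_{2i+1},\qquad v_j'=v_1'+\theta'\sum_{i=1}^{j-1}\ee_{2i+1},
\]
where $\ee_i$ is the unit vector of the row $e_i$. The top row and the row $g$ show that $v_1$ and $v_1'$ are independent modulo these unit vectors. The vector $w:=\theta v_j'-\theta'v_j$ does not depend on $j$, and $w,v_1,\ldots,v_t$ are independent. In the basis $w,\theta'v_1,\ldots,\theta'v_t$, the vectors $\theta v_j'$ and $\theta'v_j$ form the matrix $\widehat{I_t}$. This is excluded by Lemma \ref{patterns}(a).

In particular, any two sets $S(p)$ are equal or disjoint.

(iii) \emph{If $S(p)=S(p')$, then one of $N(p),N(p')$ contains the other.} Otherwise take $e\in N(p)\setminus N(p')$ and $e'\in N(p')\setminus N(p)$. Keep the rows $e_i,e_i'$ and the columns $p_j,p_j'$ with $i,j\leq t$. By (ii), an affine change in each row makes its $\alpha$-entries equal to $1$ and its $\beta$-entries equal to $0$. By (i), the result is the matrix of Lemma \ref{patterns}(b), which is excluded.

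Now count the distinct columns of $\Phi[F_2,P_2]$. By (i) and (ii), the column $p$ is determined by $S(p)$ and $N(p)$. For a given value $S$ of $S(p)$, the sets $N(p)$ form a chain of nonempty proper subsets of $S$, by (iii) and (\ref{proper}). Such a chain has at most $|S|-1$ members. The different sets $S$ are disjoint, so there are fewer than $|F_2|$ distinct columns. This contradicts (\ref{fullrank}).
\end{proof}

\subsection{A polynomial bound}

\begin{theorem}\label{walls}
For all $q$ and $t$ there are constants $k$ and $c$ such that the following holds. If $A$ is a matrix over $\F_q$ and $M(A)$ has none of $M(K_{2,t})$, $M(L_t)$, $tU_{2,4}$ as a minor, then $A$ has branch-width at most $k$ and $W(A)\leq n^c$.
\end{theorem}

\begin{proof}
The graph $K_{2,t}$ is planar, so (F4) gives $k$. Let $T$ be given by Proposition \ref{extract} for $q,3k,t$, and apply Proposition \ref{few}.
\end{proof}

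A bound on the subdeterminants rules out the third minor. For $\Delta=2$ this was observed by Oxley and Walsh \cite{OW}.

\begin{corollary}\label{walls-delta}
For all finite $\Delta$ and $t$ there are constants $k$ and $c$ such that the following holds. If $A$ is an integer matrix with $\Delta(A)\leq\Delta$ and $M(A)$ has neither $M(K_{2,t})$ nor $M(L_t)$ as a minor, then $A$ has branch-width at most $k$ and $W(A)\leq n^c$.
\end{corollary}

\begin{proof}
We may enlarge $t$ so that $2^t>\Delta^2$. Suppose that $tU_{2,4}$ is a minor of $M(A)$. The maximal subdeterminants of the representation it inherits from $A$ are, up to sign and a common factor, maximal subdeterminants of $A$. So the ratio of two nonzero ones is at most $\Delta$ in absolute value. In a suitable basis this representation is block diagonal, with $t$ blocks of size $2\times4$. The six $2\times2$ subdeterminants of a block are nonzero and satisfy $d_{12}d_{34}-d_{13}d_{24}+d_{14}d_{23}=0$. Hence the largest $|d_{ij}|$ is at least $\sqrt2$ times the smallest. Multiplying over the blocks gives $2^{t/2}\leq\Delta$, a contradiction.

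Reduction modulo a prime $q>\Delta$ preserves the bases of $A$, and hence its matroid. Apply Theorem \ref{walls}.
\end{proof}

\section{The dichotomy for bounded subdeterminants}\label{sec-main}

The incidence matrix of a connected acyclic network, with one row removed, is pointed, totally unimodular and of full row rank. Its matroid is that of the underlying graph, and $h(y)$ counts nonnegative integer flows with supplies $y$. For $K_{2,t}$, directed away from the side with two vertices, these flows are the $2\times t$ contingency tables, which are \#P-hard to count \cite{DKM}. We now treat the crossed ladder. As in the work of Dyer and Frieze \cite{DF}, a subset sum count is read off from the breakpoints of a piecewise polynomial.

\begin{proposition}\label{ladder}
Counting integer flows on $L_t$, with all edges directed from level $i-1$ to level $i$, is \#P-hard.
\end{proposition}

\begin{proof}
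Let $c_1,\ldots,c_t,b$ be an instance of the subset sum count. Let $g_i(s)$ be the number of ways to write $s=\pm c_1\pm\cdots\pm c_i$. We must find $g_t(s_0)$, where $s_0:=2b-\sum_ic_i$. Each $g_i$ is even, so
\begin{equation}\label{grec}
g_i(s)=g_{i-1}(s-c_i)+g_{i-1}(-s-c_i),\qquad g_0(s)=\one[s=0].
\end{equation}

Put $R:=|s_0|+1+\sum_i(c_i+1)$. Give $a_0,b_0$ the supplies $R+c_1,R-c_1$. For $2\leq i\leq t$, give $a_{i-1},b_{i-1}$ the supplies $c_i,-c_i$. Let $f_i(s)$ be the number of flows on the first $i$ layers that deliver $R+s$ units to $a_i$ and $R-s$ units to $b_i$. Put $f_0:=g_0$.

The flow on one layer is a $2\times2$ table. The number of tables with row sums $R\pm r$ and column sums $R\pm s$ is
\[
K(r,s):=\max\{0,\ R+1-\max(|r|,|s|)\}.
\]
Therefore $f_i(s)=\sum_rf_{i-1}(r)K(r+c_i,s)$.

Let $\nabla f(s):=2f(s)-f(s-1)-f(s+1)$. Since $\max(|r|,|s|)=(|s-r|+|s+r|)/2$, applying $\nabla$ in the variable $s$ gives $\nabla K(r,s)=\one[r=s]+\one[r=-s]$ for $|s|\leq R$ and all $r$. Hence
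\[
\nabla f_i(s)=f_{i-1}(s-c_i)+f_{i-1}(-s-c_i),\qquad|s|\leq R.
\]
The operator $\nabla$ commutes with translations and reflections. Comparing with (\ref{grec}), we get by induction on $i$ that
\[
\nabla^if_i(s)=g_i(s)\qquad\hbox{for }|s|\leq R-\sum_{j\leq i}(c_j+1).
\]
Thus $g_t(s_0)=\sum_{j=-t}^t(-1)^j\binom{2t}{t+j}f_t(s_0+j)$. Each of these $2t+1$ values of $f_t$ is a flow count on $L_t$.
\end{proof}

\begin{theorem}\label{main}
Let $\M$ be a minor-closed class and let $1\leq\Delta<\infty$.
\begin{itemize}
\item[(a)] If $\M$ omits some $M(K_{2,t})$ and some $M(L_t)$, then $W(A)$ is polynomially bounded in $n$ on the instances of $\Count(\M,\Delta)$, and this problem can be solved in polynomial time.
\item[(b)] Otherwise $\Count(\M,\Delta)$ is \#P-hard, and it has arbitrarily large instances with $W(A)\geq2^{n/4}$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a), a single $t$ serves for both omitted graphs, since each family is a chain under minors. Apply Corollary \ref{walls-delta} and Theorem \ref{algorithm}.

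In case (b), $\M$ contains one of the two families entirely. Hardness follows from \cite{DKM} or Proposition \ref{ladder}. The walls of a connected graph correspond to the partitions of its vertices into two connected parts. In $K_{2,t}$ there are $2^t$ such partitions that separate the side with two vertices. In $L_t$ there are $2^t$ that separate $a_i$ from $b_i$ for every $i$. Both graphs have at most $4t$ edges.
\end{proof}

\begin{corollary}\label{volume}
The same dichotomy holds for the $(n-m)$-dimensional volume of $\Omega(y)$, normalized by the lattice $\ker A\cap\Z^n$.
\end{corollary}

\begin{proof}
In case (a), $\Omega(\Delta!\,y)$ has integral vertices. Interpolating its Ehrhart polynomial from $n-m+1$ values of $h$ gives the volume.

The volume of $\{x\mid0\leq x_i\leq c_i,\ \sum_ix_i\leq b\}$ is \#P-hard to compute \cite{DF}. With slack variables, the matrix of this polytope is $\widehat{I_t}$ with the column $\ee_0$ added. It is totally unimodular, and its matroid is a minor of $M(K_{2,t+1})$.

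For $L_t$, first multiply $b$ and all $c_i$ by $t$. Repeat the proof of Proposition \ref{ladder} with volumes $f_i$, with integrals in place of sums, with $f_0$ the Dirac mass $\delta_0$, and with $K(r,s)=\max\{0,R-\max(|r|,|s|)\}$. On $|s|<R$ we have $-\partial_s^2K(r,\cdot)=\delta_r+\delta_{-r}$. The same induction gives $(-1)^tf_t^{(2t)}=\sum_jg_t(j)\delta_j$ as distributions on $|s|<R-\sum_ic_i$. Now $\nabla f=-f''*H$, where $H(s):=\max\{0,1-|s|\}$. The convolution power $H^{*t}$ vanishes for $|s|\geq t$, and $s_0$ and the support of $g_t$ lie in $t\Z$. Hence $\nabla^tf_t(s_0)=H^{*t}(0)\,g_t(s_0)$. The B-spline value $H^{*t}(0)$ is a positive rational number that can be computed in polynomial time.
\end{proof}

\begin{corollary}\label{flows}
Let $\mathcal G$ be a minor-closed class of graphs, with parallel edges allowed. Integer flows on acyclic orientations of graphs in $\mathcal G$, with supplies written in binary, can be counted in polynomial time if $\mathcal G$ omits some $K_{2,t}$ and some $L_t$. Otherwise the problem is \#P-hard. In particular, for the graphs with no $K_{2,t}$ minor it is polynomial when $t\leq4$ and \#P-hard when $t\geq5$.
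\end{corollary}

\begin{proof}
For $t\geq3$ the graphs $K_{2,t}$ and $L_t$ are $2$-connected, and the two vertices of each $2$-vertex cut have the same neighbours. By Whitney's $2$-isomorphism theorem \cite{Oxley}, these graphs are determined by their matroids, up to isolated vertices. So the dichotomy follows from Theorem \ref{main} and its proof. Since $L_2=K_{2,4}$, excluding $K_{2,4}$ gives a tractable class.

It remains to see that $L_t$ has no $K_{2,5}$ minor. Such a minor would give two disjoint connected vertex sets, and five further vertices each adjacent to both sets. The two sets occupy intervals of levels. If these intervals meet in $[i,j]$, the further vertices lie on the levels $i-1$ and $j+1$. If one interval ends at $i$ and the other starts at $j>i$, they lie on the levels from $j-1$ to $i+1$. In either case there are at most four of them.
\end{proof}

\noindent
\textbf{Example:} Outerplanar graphs have no $K_{2,3}$ minor, so all their acyclic orientations and all supplies are covered. Already the fan gives the polytope $\{x\in\R^d\mid x\geq0,\ x_1+\cdots+x_i\leq y_i\hbox{ for all }i\}$, which has $2^d$ vertices when $0<y_1<\cdots<y_d$.

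\section{The dichotomy for arbitrary matrices}

We finally drop the bound on $\Delta(A)$. Let $U_{1,t}$ be the matroid of $t$ parallel nonzero vectors. Let $O_t$ be the matroid of the matrix $(I_t\mid I_t\mid\one)$, where $\one$ is the column of ones. The corank of $M(A)$ is $n-m$.

\begin{lemma}\label{corank}
For every $t$, each connected representable matroid of sufficiently large corank has $U_{1,t}$ or $O_t$ as a minor.
\end{lemma}

\begin{proof}
Represent the matroid by $(I\mid D)$. The number of columns of $D$ is the corank, and submatrices of $D$ give minors. The bipartite graph joining the rows of $D$ to the columns where they are nonzero is connected. A row with $t$ nonzero entries gives $U_{1,t}$, so assume that there is none. Keep one row for each support. The graph stays connected and still contains all columns. As it is large, it has a long induced path or a column of large degree.

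An induced path through $t$ rows and the $t-1$ columns between them gives a bidiagonal submatrix. Contracting its columns leaves the $t$ unit vectors parallel and nonzero, which is $U_{1,t}$.

If a column $j$ has large degree, the supports of its neighbouring rows are distinct sets of size less than $t$. By the sunflower lemma, $t+1$ of them form a sunflower, and $t$ of these have nonempty petals. These $t$ rows, the column $j$ and one column from each petal give $O_t$.
\end{proof}

\begin{theorem}\label{unbounded}
Let $\M$ be a minor-closed class. If its connected members have bounded corank, then $\Count(\M,\infty)$ can be solved in polynomial time. Otherwise it is \#P-hard.
\end{theorem}

\begin{proof}
Let $E_1,E_2,\ldots$ be the components of $M(A)$, and write $y=\sum_jy_j$ with $y_j\in\spn{E_j}$. Then $h(y)$ is the product of the counts for the systems $A_{E_j}x=y_j$. If the coranks are bounded, these systems define polytopes of bounded dimension, and Barvinok's algorithm applies to each.

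Otherwise, by Lemma \ref{corank}, $\M$ contains every $U_{1,t}$ or every $O_t$. Let $c_1,\ldots,c_t,b$ be an instance of the subset sum count.

For $U_{1,t}$ the reduction is the classical one. Take $N>b+t\max_ic_i$ and the equation
\[
\sum_{i=1}^t\big((N^{t+1}+N^i+c_i)x_i+(N^{t+1}+N^i)x_i'\big)=tN^{t+1}+\sum_{i=1}^tN^i+b.
\]
A solution has $\sum_i(x_i+x_i')\leq t$, so no carries occur in base $N$. The equation therefore says that $x_i+x_i'=1$ for all $i$ and $\sum_ic_ix_i=b$.

For $O_t$ we encode a subset in one integer $s$ by the Chinese remainder theorem, in the spirit of Lagarias \cite{Lag}. Let $N>t+b+\sum_ic_i$ be a multiple of $\prod_{i<j}|c_i-c_j|$. The numbers $p_i:=1+Nc_i$ are pairwise coprime, because a prime dividing two of them would divide $N$. Put $P:=\prod_ip_i$, and let $\rho_i$ be the inverse of $P/p_i$ modulo $p_i$. Since $\sum_i1/p_i<1$, the integers $0\leq s<P$ with
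\begin{equation}\label{bits}
(\rho_is\bmod p_i)\in\{0,1\},\qquad i=1,\ldots,t,
\end{equation}
are exactly the $2^t$ numbers $s_I:=\sum_{i\in I}P/p_i$. Let $\rho_0$ be the inverse of $P$ modulo $N^2$. The inverse of $p_i$ modulo $N^2$ is $1-Nc_i$, so $\rho_0s_I\equiv|I|-Nc(I)\pmod{N^2}$. Hence, for $0\leq j\leq t$, the further condition
\begin{equation}\label{target}
\rho_0s\equiv j-Nb\pmod{N^2}
\end{equation}
selects the sets with $|I|=j$ and $c(I)=b$.

Each of the conditions (\ref{bits}) and (\ref{target}) has the form $r\leq(\rho s\bmod p)\leq r+w$, where $0<\rho<p$ and $0\leq r\leq r+w<p$. For $0\leq s<P$, the equation
\begin{equation}\label{gadget}
(pP+1)x+px'-\rho s=pPw-r
\end{equation}
has one solution $(x,x')\in\N^2$ if the condition holds, and none otherwise. Indeed, (\ref{gadget}) forces $r+x\equiv\rho s\pmod p$, and it forces $x\leq w$ because $\rho s<pP$. Conversely, if $x:=(\rho s\bmod p)-r$ lies in $[0,w]$, then $x'=P(w-x)+\lfloor\rho s/p\rfloor$ gives a solution.

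Take one equation (\ref{gadget}), with its own pair $(x,x')$, for each of the $t+1$ conditions, and add the equation $s+s'=P-1$. The matrix of this system is pointed, has full row rank and has polynomial size. Its matroid is $O_{t+2}$ with one element deleted. Summing the numbers of solutions over $j=0,\ldots,t$ gives the subset sum count.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDV} W. Baldoni-Silva, J. A. De Loera and M. Vergne, Counting integer flows in networks, \emph{Found. Comput. Math.} 4 (2004), 277--314.
\bibitem{Bar} A. I. Barvinok, A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed, \emph{Math. Oper. Res.} 19 (1994), 769--779.
\bibitem{Bod} H. L. Bodlaender, NC-algorithms for graphs with small treewidth, in \emph{Graph-Theoretic Concepts in Computer Science} (WG 1988), Springer, 1989.
\bibitem{BV} M. Brion and M. Vergne, Residue formulae, vector partition functions and lattice points in rational polytopes, \emph{J. Amer. Math. Soc.} 10 (1997), 797--833.
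\bibitem{CG} W. H. Cunningham and J. Geelen, On integer programming and the branch-width of the constraint matrix, in \emph{Integer Programming and Combinatorial Optimization} (IPCO 2007), Springer, 2007.
\bibitem{DHKW} J. A. De Loera, R. Hemmecke, M. K\"oppe and R. Weismantel, Integer polynomial optimization in fixed dimension, \emph{Math. Oper. Res.} 31 (2006), 147--153.
\bibitem{DS} J. A. De Loera and B. Sturmfels, Algebraic unimodular counting, \emph{Math. Program.} 96 (2003), 183--203.
\bibitem{Ding} G. Ding, Bounding the number of circuits of a graph, \emph{Combinatorica} 16 (1996), 331--341.
\bibitem{DF} M. E. Dyer and A. M. Frieze, On the complexity of computing the volume of a polyhedron, \emph{SIAM J. Comput.} 17 (1988), 967--974.
\bibitem{DKM} M. Dyer, R. Kannan and J. Mount, Sampling contingency tables, \emph{Random Structures Algorithms} 10 (1997), 487--506.
\bibitem{GLN} P. Gallot, N. Lhote and L. T. D. Nguy\^en, The structure of polynomial growth for tree automata/transducers and MSO set queries, arXiv:2501.10270.
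\bibitem{GGW} J. Geelen, B. Gerards and G. Whittle, Excluding a planar graph from $\mathrm{GF}(q)$-representable matroids, \emph{J. Combin. Theory Ser. B} 97 (2007), 971--998.
\bibitem{GZ} D. V. Gribanov and N. Yu. Zolotykh, On lattice point counting in $\Delta$-modular polyhedra, arXiv:2010.05768.
\bibitem{KGM} N. Y. Kasyanov, D. V. Gribanov and D. S. Malyshev, Counting in Delta-modular polyhedra: a linear-in-Delta algorithm, arXiv:2612.33159.
\bibitem{Lag} J. C. Lagarias, The computational complexity of simultaneous Diophantine approximation problems, \emph{SIAM J. Comput.} 14 (1985), 196--209.
\bibitem{LZ} J. B. Lasserre and E. S. Zeron, Simple explicit formula for counting lattice points of polyhedra, arXiv preprint, February 2007.
\bibitem{OS} S. Oum and P. Seymour, Approximating clique-width and branch-width, \emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.
\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
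\bibitem{OW} J. Oxley and Z. Walsh, $2$-modular matrices, arXiv:2105.04525.
\bibitem{Sey} P. D. Seymour, A note on hyperplane generation, \emph{J. Combin. Theory Ser. B} 61 (1994), 88--91.
\bibitem{Stu} B. Sturmfels, On vector partition functions, \emph{J. Combin. Theory Ser. A} 72 (1995), 302--309.
\bibitem{Val} L. G. Valiant, The complexity of computing the permanent, \emph{Theoret. Comput. Sci.} 8 (1979), 189--201.
\end{thebibliography}

\end{document}
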